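\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\underline u}
\title{A short construction of multi-valued solutions to Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper gives a short proof of the existence theorem of Caffarelli and Li \cite{CL} for multi-valued solutions of $\det(D^2u)=f$. Such solutions live on a covering branched along a set $\Gamma$, as the harmonic function $\mathrm{Re}\,\sqrt z$ lives on a double cover of the punctured plane. Dai and Bao \cite{DB} later obtained analogues for Hessian equations.

The basic result, Theorem 1.1 of \cite{CL}, produces a finitely valued solution below the harmonic function $h$ with the same boundary values. We observe that \emph{no subsolution can touch $h$ from below}. The largest subsolution below $h$ is therefore unconstrained, and solves the equation. The proof needs only the definition of viscosity solution. It dispenses with the subsolutions taken from \cite{CNS}, the side condition on $\Gamma$ and the maximum principle on the covering, and it uses neither solvability nor comparison in balls.

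Cones cannot be touched either. By changing the obstacle we obtain, from the same lemma, Theorems 1.2, 2.1, 3.1, 4.1 and 6.1 of \cite{CL}. Here they keep their numbers, except that the last is Theorem \ref{t5}. The barrier lemma, the iteration over balls and the sliding of supersolutions in \cite{CL} all become unnecessary. We do not treat the two constructions in $\R^3$ with a triple point. Section 1 can be read by itself.

Envelopes below an obstacle are classical, and the proof of Lemma \ref{env} combines Ishii's form of Perron's method \cite{I} with the usual barrier at a strictly convex boundary. What we add is the choice of obstacles. Devices borrowed from \cite{CL} are identified where they occur.

\section{Finitely valued solutions in a bounded domain}

Let $D\subset\R^n$, $n\ge2$, be a bounded convex open set whose boundary is smooth and contains no segment. Let $\Sigma\subset D$ be the image of a closed $(n-1)$-disc under a homeomorphism of $\R^n$, and $\Gamma$ the image of its rim. The covering $M$ of $D\setminus\Gamma$ is assembled from copies of $D\setminus\Sigma$, called sheets and indexed by $m\in\mathbb Z$: a positive crossing of $\Sigma$ leads from sheet $m$ to sheet $m+1$. Reading $m$ modulo $k\ge2$ gives $M_k$. Points are written $(x,m)$. The letter $X$ stands for $M$ or $M_k$, and $\partial'X$ for the union of the copies of $\partial D$.

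Let $f>0$ be continuous on $X$. A locally convex function $v$ is a (viscosity) \emph{subsolution} if $\det(D^2\phi(p))\ge f(p)$ whenever $\phi\in C^2$ touches $v$ from above at $p$. It is a \emph{solution} if also $\det(D^2\phi(p))\le f(p)$ whenever a convex $\phi\in C^2$ touches it from below at $p$.

We consider
\begin{equation}\label{dp}
\det(D^2u)=f\ \text{ on }M_k,\qquad u(\cdot,m)=\varphi_m\ \text{ on }\partial D,\quad 1\le m\le k,
\end{equation}
where $\varphi_m\in C^0(\partial D)$ and, for some constants $a$ and $b$,
\begin{equation}\label{ab}
0<a\le f\le b .
\end{equation}
Let $h\in C^0(M_k\cup\partial'M_k)$ be a bounded harmonic function with boundary values $\varphi_m$, as given by the classical Perron method.

\begin{thm}\label{t1}
Problem \eqref{dp} has a bounded locally convex viscosity solution $u\in C^0(M_k\cup\partial'M_k)$ with $u\le h$.
\end{thm}

Call a continuous function $\psi$ a \emph{ceiling} if no subsolution, even a locally defined one, touches it from below. If a subsolution touches $\psi\in C^2$ from below at $p$, then
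\begin{equation}\label{touch}
D^2\psi(p)\ge0,\quad \det(D^2\psi(p))\ge f(p),\quad\text{and so}\quad \Delta\psi(p)\ge nf(p)^{1/n}>0 .
\end{equation}
Hence harmonic functions are ceilings. Put
$$
E\psi=\sup\{v\ |\ v\text{ is a subsolution on }X,\ v\le\psi\}.
$$

\begin{lem}\label{env}
Let $\psi$ be a ceiling on $X$ lying above some subsolution, and let $u=E\psi$.

{\rm(a)} $u$ is a solution and $u<\psi$. This holds also for $D=\R^n$.

{\rm(b)} If $\psi$ has a finite limit $L$ at $(\xi,m)\in\partial'X$, and $f$ and $-u$ are bounded above near that point, then $u$ also has the limit $L$ there.
\end{lem}

\begin{proof}
The function $u$ is finite and convex on every ball in $X$, hence continuous. It is a subsolution. Indeed, let $\phi$ touch $u$ from above at $p$, strictly after adding $|x-p|^4$, and take competitors $v_j$ with $v_j(p)\to u(p)$. The maximum points of $v_j-\phi$ on a small closed ball about $p$ tend to $p$, and $\det(D^2\phi)\ge f$ at these points for large $j$. Since $\psi$ is a ceiling, it follows that $u<\psi$.

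Now let $B$ be a ball and $q\le\psi$ a subsolution on a lift of $B\cap D$. Then
\begin{equation}\label{glue}
q\le u\text{ near }\partial B\cap D\quad\Longrightarrow\quad q\le u\text{ in }B\cap D,
\end{equation}
because $\max\{u,q\}$, continued by $u$ outside the lift, is a competitor.

(a) Suppose that a convex $\phi\in C^2$ touches $u$ from below at $p$ and that $\det(D^2\phi(p))>f(p)$. For small $\epsilon,r>0$,
$$
q=\phi+\epsilon(r^2-2|x-p|^2)
$$
is a subsolution in $B_r(p)$, and it lies below $\psi$ since $u(p)<\psi(p)$. But $q<u$ near $\partial B_r(p)$ and $q(p)>u(p)$, contrary to \eqref{glue}.

(b) We work on sheet $m$, with $f\le b$ near $\xi$. Let $t<L$, let $\nu$ be the outer normal at $\xi$, and set
$$
q=t+\tfrac12b^{1/n}|x-\xi|^2+K\nu\cdot(x-\xi).
$$
If $B$ is a small ball about $\xi$, then $q$ is a subsolution below $\psi$ in $B\cap D$ for every $K\ge0$. As $\nu\cdot(x-\xi)<0$ on the compact set $\partial B\cap\overline D$, \eqref{glue} applies for large $K$. Thus $\liminf_{x\to\xi}u(x,m)\ge t$. Let $t\to L$ and recall that $u\le\psi$.
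\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For large $C$ the subsolution $P=\frac12b^{1/n}|x|^2-C$ lies below the ceiling $h$. So $P\le Eh\le h$, and $u=Eh$ solves \eqref{dp} by Lemma \ref{env}.
\end{proof}

Next we prescribe the values on $\Gamma$.

\begin{thm}\label{t12}
Let $\uu\in C^0(M_k\cup\partial'M_k)$ be a subsolution with $\uu(\cdot,m)\le\varphi_m$ on $\partial D$. Assume that for each $z\in\Gamma$ the limit $g(z)=\lim_{x\to z}\uu(x,m)$ exists, is finite and independent of $m$, and satisfies $g(z)\le\liminf_{x\to z}\min_m h(x,m)$. Then \eqref{dp} has exactly one solution with $\lim_{x\to z}u(x,m)=g(z)$ for all $z\in\Gamma$ and all $m$.
\end{thm}

By \eqref{touch}, a cone $c+K|x-z|$ is a ceiling away from its vertex, since its Hessian is singular. Also, a continuous infimum of ceilings which is attained at every point is a ceiling.

\begin{proof}[Proof of Theorem \ref{t12}]
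By compactness $\uu$ is bounded. The function $\uu-h$ is subharmonic, with upper limit at most $0$ at both $\Gamma$ and $\partial'M_k$, so $\uu\le h$. For $z\in\Gamma$ and $j\in\mathbb N$ let
$$
c_j(z)=\sup_{(y,m)\in M_k}\big(\uu(y,m)-j|y-z|\big).
$$
Then $c_j$ is continuous, and $c_j(z)$ decreases to $g(z)\ge\inf\uu$ as $j\to\infty$. Set
$$
\psi=\min\Big\{h,\ \inf_{j\ge J,\ z\in\Gamma}\big(c_j(z)+j|x-z|\big)\Big\}.
$$
Then $\psi\ge\uu$, and $\psi\to g(z)$ at each $z\in\Gamma$. Where $\mathrm{dist}(x,\Gamma)\ge\delta$, the cones with $j\delta>\sup h-\inf\uu$ lie above $h$. So locally only finitely many $j$ matter, and $\psi$ is a ceiling. For the same reason $\psi=h$ near $\partial'M_k$ if $J$ is large. By Lemma \ref{env}, $u=E\psi$ is the required solution. Uniqueness follows from the next lemma.
\end{proof}

\begin{lem}\label{uni}
Two solutions $u,u'$ on $M_k$ coincide if $\{|u-u'|\ge\delta\}$ is compact for every $\delta>0$. This holds also for $D=\R^n$.
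\end{lem}

\begin{proof}
Suppose $u-u'=2\delta>0$ somewhere. For small $\epsilon>0$, the maximum of $u-u'+\epsilon|x|^2$ over $\{u-u'\ge\delta\}$ is attained at an interior point $p$. The function $\ell=\epsilon|x|^2-\epsilon|x-p|^2$ is affine, and $(u+\ell)-u'$ has a strict local maximum at $p$. This contradicts the comparison principle \cite[Chapter 1]{G}: on a closed ball, the difference of two solutions attains its maximum on the boundary.
\end{proof}

The proof of Theorem \ref{t12} in \cite{CL} uses $H^{n-1}(\Gamma)=0$. No such property was needed here.

\section{Smooth solutions when $\Gamma$ lies in a hyperplane}

From now on $\Sigma=\overline\Omega\cap\{x_n=0\}\subset D$, where the hyperplane meets $\Omega$, and $\Omega$ and $D$ are smooth, bounded and strictly convex. As in the corresponding constructions of \cite{CL}, this means that the principal curvatures are positive. There is then a $\rho$ such that every point of $\Gamma$ lies on the boundary of a closed ball of radius $\rho$ containing $\Sigma$. (See \cite{WB} for this enclosing sphere condition in the exterior problem.) Define
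\begin{equation}\label{V}
V(x)=\tfrac12b^{1/n}\sup\big\{|x-y|^2-\rho^2\ \big|\ \Sigma\subset\overline B_\rho(y)\big\},\qquad d(x)=\mathrm{dist}(x,\Sigma).
\end{equation}
The function $V$ is strictly convex, satisfies $\det(D^2V)\ge b$ in $\R^n$, and vanishes on $\Gamma$. Hence it is negative on $\Sigma\setminus\Gamma$ and positive on $\{x_n=0\}\setminus\Sigma$. On any bounded set $V\le Kd$ for large $K$. Off $\Sigma$, the function $Kd$ is a ceiling, being a minimum of cones.

\begin{thm}\label{t2}
Let $f\in C^\infty(M_k\cup\partial'M_k)$ satisfy \eqref{ab}. There is $\beta>0$ such that, for any smooth $\varphi_1,\dots,\varphi_k>\beta$, problem \eqref{dp} has exactly one locally convex solution $u\in C^\infty(M_k\cup\partial'M_k)$ tending to $0$ at $\Gamma$.
\end{thm}

Smoothness of $f$ up to $\partial'M_k$ is implicit in \cite{CL}, since the conclusion forces it. The following lemma lets us choose the obstacle on each sheet separately.

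\begin{lem}\label{flat}
Let $D$ be as above or $D=\R^n$. Suppose that each $\psi_m\in C^0(\overline D)$ is a ceiling on sheet $m$, and that all $\psi_m$ equal one constant $c$ on $\Sigma$. Then $\psi(x,m)=\psi_m(x)$ is a ceiling on $X$.
\end{lem}

\begin{proof}
Clearly $\psi$ is continuous. Suppose that a subsolution $v$ touches it from below over a point of $\Sigma\setminus\Gamma$, say the origin. By convexity $v=c$ on a small disc about $0$ in $\{x_n=0\}$. Let $\sigma$ be the right derivative of $v(se_n)$ at $s=0$. Then $\sigma e_n$ is a subgradient, so $w=v-c-\sigma x_n\ge0$, and $w(se_n)=o(s)$ as $s\downarrow0$. Thus $0\le w\le o(s)$ on the cone over the disc with apex $se_n$, whose volume is proportional to $s$. As $n\ge2$, this contradicts Lemma \ref{vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\beta=\max_{\partial D}V>0$, and let $h_m>\beta$ be the ordinary harmonic extension of $\varphi_m$ to $D$. For large $K$,
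\begin{equation}\label{psi}
\psi_m=\min\{Kd,h_m\}
\end{equation}
lies above $V$, vanishes on $\Sigma$ and equals $\varphi_m$ on $\partial D$. By Lemmas \ref{flat} and \ref{env}, $u=E\psi$ solves \eqref{dp} and $V\le u<\psi$. So $u\to0$ at $\Gamma$. It is smooth by Lemma \ref{reg} and unique by Lemma \ref{uni}.
\end{proof}

\section{Infinitely valued solutions growing by a factor}

Let $S\in C^\infty(M\cup\partial'M)$ satisfy $S(x,m)=S(x,m-1)+1$ and be bounded above on sheet $0$. (In \cite{CL} this bound is written over $\overline\Omega$ but used over $D$, and smoothness up to $\partial'M$ is tacit.)

\begin{thm}\label{t3}
There is $\beta>0$ such that, for any smooth $\varphi>\beta$ on $\partial D$, the equation $\det(D^2u)=e^S$ has a locally convex solution $u\in C^\infty(M\cup\partial'M)$ which tends to $0$ at $\Gamma$ on each sheet and satisfies
$$
u(x,m)=e^{1/n}u(x,m-1)\ \text{ on }M,\qquad u(\cdot,m)=e^{m/n}\varphi\ \text{ on }\partial D .
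$$
\end{thm}

\begin{proof}
Take $b=\sup e^{S(\cdot,1)}$ in \eqref{V} and $\beta=\max_{\partial D}V$. Define $\psi_0$ by \eqref{psi} with boundary values $\varphi$. By Lemma \ref{flat}, $\psi(x,m)=e^{m/n}\psi_0(x)$ is a ceiling. Following \cite{CL}, we move the cut to the zero set of $V$:
$$
\uu(x,m)=\begin{cases}e^{m/n}V(x),&x_n\le0,\ x\notin\Sigma,\\ \max\{e^{m/n}V(x),\,e^{(m-1)/n}V(x)\},&x_n>0.\end{cases}
$$
This equals $e^{m/n}V$ near $\{x_n=0\}\setminus\Sigma$ on sheet $m$, where $V>0$. It also equals $e^{m/n}V$ on both sides of the passage from sheet $m$ up to sheet $m+1$, where $V<0$. So $\uu$ extends to a subsolution on $M$, and $\uu\le\psi$.

By Lemmas \ref{env} and \ref{reg}, $u=E\psi$ is a smooth solution with the required boundary values. The bijection $v\mapsto e^{1/n}v(x,m-1)$ of the set of subsolutions preserves order, and the same formula fixes $\psi$. Hence it fixes $u$.
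\end{proof}

\section{Finitely valued solutions in the whole space}

In this section and the next, $D=\R^n$ and $n\ge3$. Let $\mathcal Q$ be the set of convex quadratic polynomials $Q$ with $\det(D^2Q)=1$.

\begin{thm}\label{t4}
Let $f\in C^0(M_k)$ satisfy \eqref{ab} and equal $1$ for large $|x|$, and let $Q_1,\dots,Q_k\in\mathcal Q$. For every sufficiently large $\beta$, there is exactly one solution of $\det(D^2u)=f$ on $M_k$ such that, for all $m$,
\begin{equation}\label{glob}
u(x,m)\to-\beta\ \text{ at }\Gamma,\qquad u(x,m)=Q_m(x)+O(|x|^{2-n})\ \text{ as }|x|\to\infty .
\end{equation}
If $f$ is smooth, so is $u$.
\end{thm}

\begin{proof}
Fix $m$ and write $Q=Q_m$. We construct a subsolution $W$ and a ceiling $\Psi$ for sheet $m$. Of $V$ we use only that it is convex, that $\det(D^2V)\ge b$ and that $V\le0$ on $\Sigma$. So after a volume preserving affine change of variables we may assume $Q=\frac12|x|^2+c$. Choose $R$ with $\Sigma\subset B_R$ and $f=1$ outside $B_R$, and let $N=\max_{\overline B_{R+1}}|V|$.

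As in \cite{CL}, we use the convex radial solutions of $\det(D^2w)=1$ in $\R^n\setminus\{0\}$:
$$
w_t=Q-\int_{|x|}^\infty\big[(s^n+t)^{1/n}-s\big]\,ds=Q+O(|x|^{2-n}),\qquad t>0 .
$$
Their radial derivative is at least $t^{1/n}$, and their value on $\partial B_R$ decreases continuously to $-\infty$ as $t\to\infty$. For large $\beta$ choose $t$ so that this value is $-\beta-N-1$. Then $t$ is large too, so $w_t<V-\beta$ on $\overline B_R$ and $w_t>V-\beta$ on $\partial B_{R+1}$. Hence
$$
W=\max\{V-\beta,w_t\}\ \text{ in }B_{R+1},\qquad W=w_t\ \text{ elsewhere},
$$
is a subsolution which equals $V-\beta$ near $\overline B_R$. For large $\beta$ we also have $W\le Q$ and $-\beta\le Q$.

Next let $U=Q+C(1+|x|^2)^{1-n/2}$. For large $C$,
$$
\Delta U=n-Cn(n-2)(1+|x|^2)^{-1-n/2}
$$
is negative in $B_R$ and less than $n$ everywhere. By \eqref{touch}, $U$ is a ceiling. Take $K$ so large that $Kd\ge V$ in $B_R$ and $Kd-\beta>U$ on $\partial B_R$. Then
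$$
\Psi=\min\{Kd-\beta,U\}\ \text{ in }B_R,\qquad \Psi=U\ \text{ elsewhere},
$$
is a ceiling off $\Sigma$, equals $-\beta$ on $\Sigma$, and lies above $W$.

Return to the original variables and call these functions $W_m,\Psi_m$. All $W_m$ equal $V-\beta$ near $\Sigma$, so $\uu(x,m)=W_m(x)$ is a subsolution on $M_k$. By Lemma \ref{flat}, $\psi(x,m)=\Psi_m(x)$ is a ceiling. Both satisfy \eqref{glob}, hence so does the solution $u=E\psi$ between them. Lemmas \ref{uni} and \ref{reg} give uniqueness and smoothness.
\end{proof}

\section{Infinitely valued solutions invariant under a shear}

Let $Tx=x+x_n\tau$, where $\tau\in\R^n$ and $\tau_n=0$.

\begin{thm}\label{t5}
Let $Q\in\mathcal Q$ and $Q_m(x)=Q(T^mx)$. For every sufficiently large $\beta$, there is exactly one locally convex $u\in C^\infty(M)$ which satisfies \eqref{glob} for all $m\in\mathbb Z$, and
$$
\det(D^2u)=1,\qquad u(x,m)=u(Tx,m-1)\qquad\text{on }M .
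$$
\end{thm}

\begin{proof}
Take $b=1$ in \eqref{V}, and choose $\lambda>0$ with $|V(Tx)-V(x)|\le2\lambda|x_n|$ near $\Sigma$. As in \cite{CL}, we add a crease: construct $W$ and $\Psi$ as in the last proof, with $V+\lambda|x_n|$ in place of $V$. Put
$$
\uu(x,m)=W(T^mx),\qquad\psi(x,m)=\Psi(T^mx).
$$
Both satisfy \eqref{glob}. Both are invariant under $\Theta(x,m)=(Tx,m-1)$, which is a locally affine, volume preserving bijection of $M$. Near the passage from sheet $0$ up to sheet $1$,
$$
\uu+\beta=\max\{V(x)-\lambda x_n,\ V(Tx)+\lambda x_n\}.
$$
So $\uu$ is a subsolution there, and by invariance on all of $M$. By Lemmas \ref{flat}, \ref{env} and \ref{reg}, $u=E\psi$ is a smooth solution satisfying \eqref{glob}. It is invariant under $\Theta$ because $\psi$ is.

The difference of two such solutions takes all its values at points $(x,0)$, and there it tends to $0$ at $\Gamma$ and at infinity. Unless it vanishes, it therefore attains a nonzero extremum on the connected manifold $M$. The strong maximum principle for the linear elliptic equation it satisfies then makes it a nonzero constant, which is impossible.
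\end{proof}

\section{Appendix}

Here we prove the smoothness statements. The first lemma is a standard volume bound; its use to exclude flat pieces goes back to Caffarelli \cite{C1,C3}.

\begin{lem}\label{vol}
Let $w$ be convex in a bounded convex open set $G$, with $\det(D^2w)\ge a>0$ in the viscosity sense and $0\le w\le t$, where $t>0$. Then $|G|\le C(n,a)\,t^{n/2}$.
\end{lem}

\begin{proof}
By John's lemma, $G$ contains a closed ellipsoid $\mathcal E$ with $|\mathcal E|\ge c(n)|G|$. Let $q$ be the quadratic polynomial equal to $0$ at its center and to $2t$ on $\partial\mathcal E$. Then $w-q$ has an interior maximum in $\mathcal E$, so $a\le\det(D^2q)=C(n)t^n|\mathcal E|^{-2}$.
\end{proof}

We quote three facts about convex single-valued solutions of $\det(D^2u)=f$ in a convex open set $G$, with $f$ smooth and positive.
\begin{itemize}
\item[(R1)] If the set where $u$ equals a supporting affine function has more than one point, then it has no extreme point in $G$ \cite{C1}.
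\item[(R2)] If $u$ is strictly convex, then $u\in C^\infty(G)$ (\cite{C2} and Schauder theory).
\item[(R3)] If $G$ is bounded and smooth with positive principal curvatures, and $f$ is smooth and positive on $\overline G$, then the solution with smooth boundary values is unique and belongs to $C^\infty(\overline G)$ \cite{CNS}.
\end{itemize}

\begin{lem}\label{reg}
Let $\Sigma$ be as in Section 2, and let $u$ be a solution on $X$ with $f$ smooth and positive. Suppose that $u\to c$ at $\Gamma$ on each sheet, that $u<c$ over $\Sigma\setminus\Gamma$, and that one of the following holds.

{\rm(i)} $D=\R^n$, and $u(x,m)/|x|\to\infty$ as $|x|\to\infty$ for each $m$.

{\rm(ii)} $D$ is as in Section 2, $f$ is smooth and positive up to $\partial'X$, and $u$ is continuous up to $\partial'X$ with smooth boundary values $\varphi_m>c$.

\noindent Then $u\in C^\infty(X)$, and in case {\rm(ii)} $u\in C^\infty(X\cup\partial'X)$.
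\end{lem}

\begin{proof}
We may take $c=0$. By (R2), for interior smoothness it suffices to show that $u$ is affine on no segment.

Suppose first that such a segment has an interior point $p$ not over $\Sigma$. Choose an open half-space $H\ni p$ whose closure misses $\Sigma$. On the sheet of $p$, $u$ is convex in $\overline D\cap\overline H$. Let $\ell$ support it at $p$. The set $Z=\{u=\ell\}\subset\overline D\cap\overline H$ is compact and convex, and has more than one point.

In case (ii), $Z$ contains no $\xi\in\partial D\cap H$. Otherwise the smooth function $\varphi_m-\ell$ has a local minimum $0$ at $\xi$. Then $0\le u-\ell\le Cr^2$ on the convex hull of $p$ and $\partial D\cap B_r(\xi)$, whose volume is at least $r^{n-1}/C$. For small $r$ this contradicts Lemma \ref{vol}. In both cases (R1) now puts all extreme points of $Z$ on $\partial H$. Hence $Z\subset\partial H$, contrary to $p\in H$.

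Suppose next that the segment lies over $\Sigma$. On the lift of $\{x\in D\ |\ (x_1,\dots,x_{n-1},0)\in\Sigma\setminus\Gamma\}$ containing it, $u$ is convex. Let $\ell$ support $u$ at the midpoint $p$. By the first case $Z=\{u=\ell\}$ lies over $\Sigma$. By (R1) the extreme points of $\overline Z$ lie on $\Gamma$, so $\ell$ vanishes at them. Thus $u(p)=\ell(p)=0$, contrary to hypothesis. This proves $u\in C^\infty(X)$.

In case (ii), fix a sheet and let $q=\epsilon(1+|x|^2)$. For small $\epsilon,\delta>0$ we have $u-q<-\delta$ near $\Sigma$ and $u-q>\delta$ near $\partial D$. Let $\theta$ be smooth and convex with $\theta(s)=\max\{s,0\}$ for $|s|\ge\delta$. Then $\tilde u=q+\theta(u-q)$ equals $q$ near $\Sigma$, so it is a smooth single-valued function in $D$. Moreover
$$
D^2\tilde u\ge\theta'D^2u+(1-\theta')D^2q>0 .
$$
Near $\partial D$ we have $\tilde u=u$, so $\det(D^2\tilde u)$ is smooth and positive on $\overline D$. By (R3), $\tilde u\in C^\infty(\overline D)$.
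\end{proof}

\end{document}
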